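\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A cone conjecture for log Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

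\begin{abstract}
Let $Y$ be a smooth rationally connected threefold and $D$ a simple normal crossing anticanonical divisor. The Morrison cone conjecture can fail for $(Y,D)$, because it can fail on a component of $D$. We prove that the boundary is the only obstruction. Given rational polyhedral cones of nef classes on the components of $D$, the automorphisms fixing these cones act with a rational polyhedral fundamental domain on the nef effective classes of $Y$ that restrict into them. In particular, the conjecture always holds for the face of classes trivial on $D$, and it holds for the whole nef effective cone if the components of $D$ have rational polyhedral nef cones. No condition on the mixed Hodge structure is needed.
\end{abstract}

\maketitle

\section{Introduction}

The nef cone of a projective variety records its morphisms to other projective varieties. For a Calabi--Yau variety this cone can have infinitely many faces or be round. Morrison \cite{M93} and Kawamata \cite{K97} conjectured that its effective part is nevertheless rational polyhedral up to automorphisms.

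Totaro extended the conjecture to klt Calabi--Yau pairs and proved it in dimension two \cite{T10}. Recently Xu \cite{X26} proved it for rationally connected klt pairs, unconditionally in dimension three and assuming good minimal models in general. For log canonical pairs the statement is false \cite{T10}. Li \cite{Li22} found the right replacement for a surface with a singular reduced anticanonical divisor. The conjecture holds for the pair with split mixed Hodge structure, and it holds for a very general pair if monodromy is used in place of automorphisms. Her proof rests on the Torelli theorem of \cite{GHK15}. An extension to generalised pairs is proposed in \cite{LSX26}.

We treat reduced boundaries in dimension three. A \emph{log Calabi--Yau threefold} is a smooth complex projective rationally connected threefold $Y$ with a simple normal crossing divisor $D=D_1+\dots+D_n$ such that $K_Y+D=0$. Let $\Aut(Y,D)$ be the group of automorphisms preserving each $D_i$. Given a collection $\Lambda=(\Lambda_i)$ of cones $\Lambda_i\subset\Nef(D_i)$, put
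\[
\Nef_\Lambda(Y)=\{\xi\in\Nef(Y)\mid \xi|_{D_i}\in\Lambda_i\text{ for all }i\},\qquad
\Nef^e_\Lambda(Y)=\Nef_\Lambda(Y)\cap\Eff(Y).
\]
Let $\Aut_\Lambda(Y,D)$ be the subgroup fixing every $\Lambda_i$ pointwise.

\begin{theorem}\label{main}
Let $(Y,D)$ be a log Calabi--Yau threefold, and let $\Lambda_i\subset\Nef(D_i)$ be rational polyhedral cones. Then $\Nef^e_\Lambda(Y)$ is the convex hull of the integral points of $\Nef_\Lambda(Y)$, and $\Aut_\Lambda(Y,D)$ acts on it with a rational polyhedral fundamental domain.
\end{theorem}

The choices $\Lambda_i=\Nef(D_i)$ and $\Lambda_i=0$ give the following.

\begin{corollary}\label{cor}
Let $(Y,D)$ be a log Calabi--Yau threefold.
\begin{enumerate}
\item If every $\Nef(D_i)$ is rational polyhedral, then $\Aut(Y,D)$ acts on $\Nef^e(Y)$ with a rational polyhedral fundamental domain.
\item For any $D$, the group $\Aut(Y,D)$ acts with a rational polyhedral fundamental domain on the face of $\Nef^e(Y)$ consisting of classes numerically trivial on $D$.
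\end{enumerate}
\end{corollary}

For surfaces the hypothesis of (1) is automatic, so (1) is the three-dimensional form of Li's theorem. Part (2) is the three-dimensional form of her result for the surface obtained by contracting $D$ to a cusp, which is the case called for by mirror symmetry.

To prove the theorem we run the $K_Y$-minimal model program with scaling of an ample class. The resulting decomposition of the class plays the role of the Engel--Friedman decomposition \cite{EF21} used in \cite{Li22}. Like Xu, we bound the final Mori fibre space using a theorem of Birkar. The main difficulty is to get back to $Y$. A klt pair has only finitely many crepant exceptional divisors, whereas here one may blow up a curve of arbitrarily large degree in the boundary. We bound these curves by comparing two polarizations on each boundary component, one coming from $Y$ and one from the end of the program (Lemma \ref{two}).

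Sections \ref{background} and \ref{tools} set up the argument, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{examples} gives examples and finiteness statements. Section \ref{motivations} discusses the relation to cusps and what remains open.

\section{BACKGROUND}\label{background}

We write $\NE(X)$ for the closed cone of curves, $\Eff(X)$ for the cone generated by effective divisors, and $\Nef^e(X)=\Nef(X)\cap\Eff(X)$. Fundamental domains always refer to the image of the group in the linear group of the span of the cone.

Let $(Y,D)$ be a log Calabi--Yau threefold. Then $H^1(\OO_Y)=H^2(\OO_Y)=0$, so $\rho(Y)=b_2(Y)$. We use two elementary facts.
\begin{itemize}
\item $\NE(Y)$ is the sum of $\NE(Y)_{D\ge0}$ and the images of the cones $\NE(D_i)$. Hence a $D$-negative extremal ray is the image of an extremal ray of some $\NE(D_i)$.
\item By adjunction, an irreducible curve on $D_i$ not contained in $D-D_i$ has self-intersection at least $-2$. Hence self-intersections of curves on $D_i$ are bounded below.
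\end{itemize}

\subsection*{The minimal model program}
Let $\alpha$ be an ample $\RR$-divisor. The $K_Y$-minimal model program with scaling of $\alpha$ is a sequence
\begin{equation}\label{mmp}
Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_m\xrightarrow{\ f\ }Z
\end{equation}
of $\QQ$-factorial terminal threefolds ending in a Mori fibre space. We call $Y_{l-1}\dashrightarrow Y_l$ \emph{step $l$}. Let $\alpha_l$ and $B_l=-K_{Y_l}$ be the images of $\alpha$ and $D$ on $Y_l$. The pairs $(Y_l,B_l)$ are log canonical and crepant birational to each other.

There are numbers $0=t_0<t_1\le\dots\le t_{m+1}$ such that $\alpha_l-tB_l$ is nef for $t_l\le t\le t_{l+1}$, and $\alpha_l-t_{l+1}B_l$ vanishes on the ray contracted next. We rescale $\alpha$ so that $t_{m+1}=1$. Then $\alpha_m-B_m\equiv f^*\beta$ with $\beta$ nef.

We use the same symbols for pullbacks to a common resolution. The divisor $\Delta_l=B_l-B_{l-1}$ is effective, and its support is the preimage of the exceptional locus of step $l$. We have $\alpha_l=\alpha+\sum_{j\le l}t_j\Delta_j$, and summation by parts gives
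\begin{equation}\label{decomp}
\alpha_l-t_lB_l\equiv\sum_{j=l}^m(t_{j+1}-t_j)B_j+f^*\beta\qquad(0\le l\le m).
\end{equation}
We write $B_{j,l}$ for the pushforward of $B_j$ to $Y_l$.

\subsection*{Boundedness}
We will argue with sequences of varieties and classes. We suppress the index of the sequence and pass to subsequences freely. The letter $C$ denotes positive constants independent of the index.

\begin{definition}
A sequence of projective varieties, each equipped with a very ample divisor, is \emph{bounded} if the degrees are bounded. Subvarieties and effective divisors on them are bounded if their degrees are bounded. Rational maps between them are bounded if their graphs are.
\end{definition}

After passing to a subsequence, finitely many bounded objects are fibres of a family over an irreducible base, at points which eventually leave every proper closed subset. So a construction that commutes with passage to a general fibre preserves boundedness. Examples are normalization, resolution, blowing up a point, and taking a fixed symbolic or reflexive power.

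\section{TOOLS}\label{tools}

We first quote three results.

\begin{theorem}[Looijenga {\cite[4.1 and 4.14]{L14}}]\label{looijenga}
Let a group $\Gamma$ act on a lattice $L$, preserving an open nondegenerate convex cone $\mathcal C\subset L\otimes\RR$. Let $\mathcal C_+$ be the convex hull of $\overline{\mathcal C}\cap L$. If $\Pi\subset\mathcal C_+$ is a polyhedral cone with $\Gamma\cdot\Pi\supset\mathcal C$, then $\Gamma\cdot\Pi=\mathcal C_+$, and $\Gamma$ acts on $\mathcal C_+$ with a rational polyhedral fundamental domain.
\end{theorem}

\begin{theorem}[Birkar {\cite[Theorem 1.3]{B24}}]\label{birkar}
Fix $d,v$ and $\epsilon>0$. Consider contractions $f\colon X\to Z$ with $-K_X$ big over $Z$, where $(X,\Theta)$ is a projective $\epsilon$-lc pair of dimension $d$ and $K_X+\Theta\sim_\RR f^*L$. Assume that $A-L$ is ample for some very ample divisor $A$ with $A^{\dim Z}\le v$. Then $X$ and $f$ are bounded.
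\end{theorem}

The cited theorem bounds $X$ together with the components of $\Theta$ whose coefficients are at least $1/2$. To bound $f$, add half of a general member of $f^*|A|$ to $\Theta$.

\begin{theorem}[Cascini--Zhang {\cite[3.1 and 3.3]{CZ14}}, Cascini--Chen \cite{CC23}]\label{cz}
In \eqref{mmp}, the following are bounded in terms of $b_2(Y)$: the number of steps, the number and the indices of the non-Gorenstein points of each $Y_l$, and $|K_{Y_l}^3-K_{Y_{l-1}}^3|$ for each flip.
\end{theorem}

By \cite[Lemma 5.1]{K88}, there is therefore an integer $r$, depending only on $b_2(Y)$, such that $rG$ is Cartier for every Weil divisor $G$ on every $Y_l$.

The next lemma adapts Shokurov's polytope argument (see \cite[\S3]{B11}).

\begin{lemma}\label{polytope}
Let $\Lambda$ be as in Theorem \ref{main}, and let $\Pi$ be the cone generated by effective divisors $G_1,\dots,G_N$ on $Y$. Then $\Pi\cap\Nef_\Lambda(Y)$ is rational polyhedral.
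\end{lemma}

\begin{proof}
Choose $\delta>0$ such that each $(Y,\delta G_j)$ is klt. Suppose that $\xi\in\Pi$ restricts into $\Lambda$ and is negative on an extremal ray $R$. Since $\xi$ is nef on $D$, we have $K_Y\cdot R\le0$. So $R$ is $(K_Y+\delta G_j)$-negative for some $j$, and is spanned by a curve. Let $\Sigma$ be a curve of minimal degree in $R$. The bound on lengths of extremal rays gives $G_j\cdot\Sigma\ge-6/\delta$ for all $j$. A set of integer vectors $(G_j\cdot\Sigma)_j$ that is bounded below has finitely many minimal elements for the coordinatewise order. So finitely many such curves suffice to test nefness.
\end{proof}

The next proof uses the period map, as in the finiteness theorems for polarizations of Sterk \cite{St85} and Szendr\H{o}i \cite{Sz99}. See \cite{Se26} for klt pairs.

\begin{proposition}\label{finite}
Fix $v$ and ample classes $a_i$ on $D_i$. The very ample classes $P$ on $Y$ with $P^3\le v$ and $P|_{D_i}\equiv a_i$ for all $i$ form finitely many $\Aut(Y,D)$-orbits.
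\end{proposition}

\begin{proof}
Otherwise there is a log smooth projective family of polarized pairs $(Y_t,D_t,P_t)$, with labelled boundary components, over a smooth irreducible base $T$, such that a Zariski dense set of fibres are copies of $(Y,D)$ with infinitely many inequivalent polarizations of this kind.

Consider the admissible variation of mixed Hodge structure $H^3(Y_t\setminus D_t)$. Its weight $3$ part is a quotient of $H^3(Y_t)$, which is polarized by the cup product because $b_1(Y_t)=0$. Its other graded pieces are subquotients of the cohomology of the strata of $D_t$, and are polarized using $P_t|_{D_t}$. On the dense set, therefore, the fibres are isomorphic as graded-polarized integral mixed Hodge structures.

The fibres of the period map are algebraic \cite[Theorem 1.1]{BBT23}, so the period map is constant. Thus the line spanned by the logarithmic volume form $\Omega_t$ is flat. Contraction with $\Omega_t$ is an isomorphism
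\[
H^1(T_{Y_t}(-\log D_t))\to H^1(\Omega^2_{Y_t}(\log D_t))=\operatorname{Gr}_F^2H^3(Y_t\setminus D_t),
\]
so the Kodaira--Spencer map vanishes identically. The family of pairs is then analytically locally trivial. Since $T$ is connected, all the polarized fibres are isomorphic, a contradiction.
\end{proof}

\subsection*{Two polarizations on a surface}
Consider a sequence of smooth projective surfaces $S$, each with two very ample divisors $M_1,M_2$ of bounded self-intersection. By the Hodge index theorem,
\[
|x|_\nu^2=2(x\cdot M_\nu)^2/M_\nu^2-x^2\qquad(\nu=1,2)
\]
defines a norm on $N^1(S)$, and $|x\cdot y|\le|x|_\nu|y|_\nu$. A sequence of classes is \emph{$\nu$-bounded} if this norm is bounded. Nef classes of bounded $M_\nu$-degree are $\nu$-bounded. So are effective divisors with bounded denominators and bounded $M_\nu$-degree.

Call a sequence of classes \emph{tame} if it lies in $\frac1r\NS(S)$ and is bounded in both norms. Call it \emph{wild} if it is pseudoeffective, is bounded in one norm, and tends to infinity in the other.

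\begin{lemma}\label{two}
Suppose that $\sum x_jg_j=\sum y_jh_j$, with a fixed number of terms and arbitrary positive real coefficients. Assume that each $g_j$ is $2$-bounded, each $h_j$ is $1$-bounded, and each of these classes is tame or wild. Then none is wild.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the intersection numbers among the tame classes, their degrees with respect to $M_1$ and $M_2$, and the numbers $M_\nu^2$ are constant. The span of the tame classes is then identified with a fixed space $V$, compatibly with the intersection form, both degrees and both norms.

Let $g$ and $h$ be the sums of the wild terms on the left and on the right, and put $\mu=|g|_1+|h|_2$. Assume that some class is wild, so that $\mu>0$. A wild class has bounded square, so its degree for the other polarization tends to $+\infty$. Hence
\[
|g|_2=o(\mu),\qquad|h|_1=o(\mu).
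\]
The class $v=h-g$ lies in $V$, and $|v|_1+|v|_2=(1+o(1))\mu$. So we may assume that $v/\mu$ converges to a nonzero $v_\infty\in V$.

Since $g$ and $h$ are pseudoeffective, $v_\infty\cdot M_2\ge0$ and $v_\infty\cdot M_1\le0$. The numbers $|g^2|\le|g|_2^2$, $|h^2|\le|h|_1^2$ and $|g\cdot h|\le|g|_1|h|_1$ are all $o(\mu^2)$, so $v_\infty^2=0$. But a nonzero class of square zero has degrees of the same strict sign with respect to all ample classes. This is a contradiction.
\end{proof}

\subsection*{The steps of the program}
In the last two lemmas we consider a sequence of programs \eqref{mmp} with $b_2(Y)$ bounded. Let $e(i)$ be the largest $l$ such that $D_i$ is not contracted on $Y_l$.

\begin{lemma}\label{forward}
The canonical degrees of flipped curves are bounded. For each $i$ there is a smooth surface $S_i$, obtained from $D_i$ by a bounded number of point blow-ups, such that $S_i\to Y_l$ is a morphism for all $l\le e(i)$.
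\end{lemma}

\begin{proof}
Let $Y^-\to X\leftarrow Y^+$ be one of the flips. On its normalized graph write $\Delta=K^--K^+=\sum a_FF$, where $K^\pm$ are the pullbacks of the canonical divisors. Each $F$ has $a_F\ge1/r$ and maps finitely, with degree $d_F$, onto a product $\Sigma^-_F\times\Sigma^+_F$ of a flipping curve and a flipped curve. Every flipping or flipped curve occurs. Therefore
\[
(K^+)^3-(K^-)^3=\sum_Fa_Fd_F(-K^-\cdot\Sigma_F^-)(K^+\cdot\Sigma_F^+).
\]
All factors are at least $1/r$. Theorem \ref{cz} thus bounds $a=\max a_F$, the number of flipping and flipped curves, and their canonical degrees.

We construct $S_i$ one step at a time. A divisorial contraction requires no blow-ups. For a flip, suppose that $S^-\to Y^-$ has been constructed, and let $S^+\to S^-$ be the minimal sequence of point blow-ups that resolves the map to $Y^+$. Put $\delta=\Delta|_{S^+}$, an effective divisor.

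We first bound $-\delta^2$. At the generic point of a flipping or flipped curve $\Sigma$, the threefold is smooth and the boundary has at most two smooth branches. So the curves of $S^+$ dominating $\Sigma$ have total degree at most $2$ over it. Let $u$ be a general element of the maximal ideal at that point. Over that point $\Delta\le a\operatorname{div}(u)$, so these curves have coefficient at most $a$ in $\delta$. Hence $-\delta^2=\delta\cdot(K^+-K^-)$ is bounded.

Now write $\delta=\delta_0+\sum m_jE_j$, where $\delta_0$ is pulled back from $S^-$ and the $E_j$ are the total transforms of the exceptional curves. The support of $\delta_0$ is contracted in $X$, so $\delta_0^2\le0$. The divisor $K^+$ is nef over $S^-$, and by minimality it is positive on some component of each $E_j$. Thus $m_j=K^+\cdot E_j\ge1/r$. Since $\sum m_j^2\le-\delta^2$, the number of blow-ups is bounded.
\end{proof}

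\begin{lemma}\label{backward}
Suppose that $Y_l$ is bounded. Assume that step $l$ contracts a divisor to a point, or contracts a divisor onto a bounded curve, or is a flip with a bounded flipped curve. Then $Y_{l-1}$ and step $l$ are bounded.
\end{lemma}

\begin{proof}
Let $g\colon Y_{l-1}\to X$ be the extremal contraction. Put $L=-rE$ if $g$ has exceptional divisor $E$, and $L=-rK_{Y_{l-1}}$ if $g$ is small. Apply effective base point freeness \cite{Ko93} to $L$ plus the pullback of a sufficiently ample divisor. It gives a universal $N$ such that $NL$ is $g$-free. As $L$ is $g$-ample, $Y_{l-1}$ is the normalized blow-up of $g_*\OO(NL)$.

In the divisorial case $X=Y_l$. The sheaf is then the $Nr$-th symbolic power of the ideal of a bounded curve, or an ideal containing the $Nr$-th power of a maximal ideal. Its blow-up is bounded. In the small case the sheaf is $\OO_X(-NrK_X)$, so it suffices to bound the contraction $Y_l\to X$.

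Put the varieties $Y_l$ and their bounded flipped curves $\Sigma$ in a flat, topologically locally trivial family, as in Section \ref{background}. We may assume that $H^1(\OO)=H^2(\OO)=0$ on all fibres. Fix one member of the sequence. Its line bundles extend over an \'etale neighbourhood and span $N^1$ of every fibre there. On the fixed member, let $A$ be the pullback of a sufficiently ample divisor on $X$. Then $H^1(A)=0$, so after shrinking the neighbourhood the extension of $A$ is relatively free.

The morphism defined by $A$ contracts $\Sigma$ on every fibre. Any curve that it contracts on a general fibre specializes to an $A$-trivial cycle on the fixed member, and so is numerically proportional to $\Sigma$. Thus its Stein factorization is the contraction $Y_l\to X$ for all but finitely many members of the sequence.
\end{proof}

\section{PROOF OF THE CONJECTURE}\label{proof}

Fix $\Lambda$ as in Theorem \ref{main}, and fix ample divisors $A_i$ on $D_i$. By the \emph{boundary data} of $(Y,D)$ we mean the surfaces $D_i$, the curves $D_i\cap D_j$ on them, and the classes $D_i|_{D_i}$.

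\begin{theorem}\label{key}
There is a constant $C_0$, depending only on $\rho(Y)$, the boundary data, $\Lambda$ and the $A_i$, with the following property. For every ample $\alpha\in\Nef_\Lambda(Y)$ there is a very ample divisor $P$ on $Y$ such that
\[
P^3\le C_0,\qquad P|_{D_i}\cdot A_i\le C_0\quad\text{for all }i,
\]
and $\alpha$ is a nonnegative combination of prime divisors $G$ with $P^2\cdot G\le C_0$.
\end{theorem}

\begin{proof}
Take any sequence of triples $(Y,D,\alpha)$ with the given data. It suffices to find bounds along a subsequence. Run the program \eqref{mmp}. We may assume that $m$, the types of the steps and the numbers $e(i)$ are constant. When a component $D_i$ is under consideration, we write
\[
\alpha|_{D_i}=\sum c_aL_a,\qquad c_a>0,
\]
where the $L_a$ are fixed nonzero integral classes in $\Lambda_i$. Their sum is ample, because $\alpha|_{D_i}$ is.

\medskip
\noindent\textbf{Step 1.} \emph{The base $Z$ is bounded, and $\beta\equiv\sum b_jH_j$ with $b_j>0$, for a bounded number of bounded effective nef Cartier divisors $H_j$.}

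This is clear if $Z$ is a point or $\PP^1$. Otherwise $Z$ is a rational surface with singularities of type $A$ \cite[Theorem 1.2.7]{MP08}. The preimage of a small analytic neighbourhood of an $A_k$ point has torsion-free Picard group, since the fibre is a curve and $R^1f_*\OO=0$. Pulling back a generator of the local class group, we see that the fibre contains a non-Gorenstein point and that $k+1$ divides $r$. So the minimal resolution $Z'$ has bounded Picard number.

Some component $D_i$ dominates $Z$. Let $\bar S$ be the normalization of its image in $Y_m$. The map $\pi\colon\bar S\to Z$ has degree at most $2$. By adjunction $K_{\bar S}+\operatorname{Diff}\sim0$, where the different is reduced and the pair is log canonical. By \cite[Lemma 1.1]{FG12} such a structure descends along generically finite maps. Pulling it back to $Z'$ gives an effective $\QQ$-divisor $B'\equiv-K_{Z'}$.

Self-intersections of curves on $\bar S$ are bounded below. Indeed, a curve outside the different has self-intersection at least $-2$ on the minimal resolution. A curve in the different is a log canonical place of $(D_i,(D-D_i)|_{D_i})$. On the surface $S_i$ of Lemma \ref{forward} it is therefore exceptional or the transform of a boundary curve, and its self-intersection there is bounded below. If a curve $\tilde\sigma\subset\bar S$ maps onto a curve in $Z$, the Hodge index theorem gives $\tilde\sigma^2\le(\pi_*\tilde\sigma)^2/\deg\pi$. So self-intersections of curves on $Z$ are bounded below.

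The same holds on $Z'$. A curve $\sigma\subset Z'$ with $\sigma^2\le-3$ has coefficient at least $1/3$ in $B'$, by adjunction. It therefore meets each exceptional $(-2)$-curve with multiplicity at most $6$, and $\sigma^2$ differs by a bounded amount from the square of its image.

Run the $K_{Z'}$-minimal model program with scaling of $\beta$. It contracts $(-1)$-curves, $Z'=Z_0\to\dots\to Z_q$, and ends with $\PP^2$ or a Hirzebruch surface of bounded degree. So $Z'$ and $Z$ are bounded. As in \eqref{decomp}, $\beta$ lies in the cone generated by the pullbacks of the classes $-K_{Z_j}$ and of the fibre class, if there is one.

Nefness in this cone needs to be tested only on curves $\sigma$ with $K_{Z_j}\cdot\sigma>0$ for some $j$. Such a curve has coefficient at least $1/|\sigma^2|$ in $B'$, so it is bounded. Hence the nef part of the cone is generated by a bounded number of integral classes $H_j$ of bounded degree. They are effective by Riemann--Roch. Those that occur in $\beta$ are trivial on the curves exceptional over $Z$, so they descend to Cartier divisors on $Z$.

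\medskip
\noindent\textbf{Step 2.} \emph{The Mori fibre space $Y_m\to Z$ is bounded.}

We may assume that $b_j\to\infty$ for $j$ in a set $J$, and that the other $b_j$ are bounded. Put
\[
H=\sum_{j\in J}f^*H_j,\qquad T=\sum_{j\in J}b_jf^*H_j,\qquad\beta''=\sum_{j\notin J}b_jH_j.
\]
We will show that $\alpha$ stays ample when most of $T$ is subtracted. If $J$ is empty, we put $\alpha'=\alpha$ and go directly to the last paragraph of this step.

First we show by descending induction that, for $j\in J$, each $f^*H_j$ is the pullback of a nef Cartier divisor on $Y_l$. Assume this for $Y_l,\dots,Y_m$. Call a curve on $Y_l$ \emph{horizontal} if $H$ is positive on it. Later steps neither contract nor flip such a curve. So at its generic point, the map to any later model is a composite of blow-ups of smooth curves in smooth threefolds. The boundary has multiplicity at most $2$ along any curve, and each blow-up at most doubles multiplicities. Hence, for $j\ge l$,
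\begin{equation}\label{mult}
B_{j,l}\text{ has multiplicity at most }\mu:=2^{m+1}\text{ along horizontal curves.}
\end{equation}
Also, the pushforward of $f^*\beta''$ to $Y_l$ is nonnegative on horizontal curves.

If step $l$ is divisorial, we simply pull back. Suppose that it is a flip with a horizontal flipped curve $\Sigma$. Choose $\lambda$ with $(B_{j,l}+\lambda K_{Y_l})\cdot\Sigma=0$. On a common resolution, the pullback of $B_{j,l-1}$ equals the pullback of $B_{j,l}$ minus $\lambda\Delta_l$. This divisor is effective, and its order along the blow-up of $\Sigma$ shows that $\lambda\le r\mu$. By Lemma \ref{forward}, $B_{j,l}\cdot\Sigma\ge-C$. Then \eqref{decomp} gives
\[
0=(\alpha_l-t_lB_l)\cdot\Sigma\ge T\cdot\Sigma-C\longrightarrow\infty,
\]
which is absurd. So the divisors $f^*H_j$, $j\in J$, are trivial on the flipped curves. They descend to Cartier divisors on the base of the flip, which completes the induction.

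We now work on $Y$. By \eqref{decomp} and \eqref{mult}, $\alpha-T$ is a limit of classes of effective divisors $G$ with multiplicity at most $\mu+1$ along every horizontal curve. To obtain them, add a small ample class to $\beta''$ and take a general representative with small coefficients. The non-lc locus of $(Y,G/(\mu+1))$ contains no horizontal curve. The cone theorem for arbitrary pairs \cite[Theorem 1.1]{F11} says that a negative extremal ray not coming from this locus is spanned by a curve of length at most $6$. Passing to the limit, we get
\begin{equation}\label{length}
(\alpha-T)\cdot z\ge(\mu+1)(D-6H)\cdot z
\end{equation}
for every extremal class $z\in\NE(Y)$ with $H\cdot z>0$.

We claim that there is a constant $C_1$ such that all these classes satisfy
\begin{equation}\label{better}
(\alpha-T)\cdot z\ge-C_1\,H\cdot z.
\end{equation}
If not, there is a sequence of them with $(\alpha-T)\cdot z/H\cdot z\to-\infty$. By \eqref{length}, $D\cdot z/H\cdot z\to-\infty$. So we may take $z$ to be an extremal class on a fixed $D_i$, normalized by $A_i\cdot z=1$. Then $H\cdot z\to0$, and we may assume that $z\to z_\infty$. If $z^2<0$, then $z$ is a multiple of a curve, whose degree tends to infinity because $H$ is Cartier and $H\cdot z>0$. Since self-intersections are bounded below, $z_\infty^2\ge0$.

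By the Hodge index theorem, the $L_a$ orthogonal to $z_\infty$, if there are any, are multiples of a single primitive nef class $F$ with $F^2=0$. Write $\alpha|_{D_i}=cF+\eta$, where $\eta$ collects the other terms, and let $w$ be the sum of their coefficients. Then $\eta\cdot z\ge\kappa w$ for a fixed $\kappa>0$.

The divisors $G$ above have multiplicity at most $\mu+1$ along $D_i$, because $D_i$ contains horizontal curves. So $(\alpha-T)|_{D_i}+CA_i$ is pseudoeffective. If $c=0$, intersecting with $A_i$ gives $b_j\le C(w+1)$ for each $j\in J$ with $f^*H_j|_{D_i}\not\equiv0$. If $c>0$, intersecting with $F$ gives the same bound whenever $f^*H_j\cdot F>0$. The remaining classes $f^*H_j|_{D_i}$ are integer multiples of $F$. They contribute some $bF$ to $T|_{D_i}$, and intersecting with $A_i$ gives $b-c\le C(w+1)$. In both cases, far enough along the sequence,
\[
(\alpha-T)\cdot z\ge\kappa w-C(w+1)\,H\cdot z\ge-C\,H\cdot z.
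\]
This contradiction proves \eqref{better}.

Put $\alpha'=\alpha-T+(C_1+1)H$. It is positive on extremal rays with $H\cdot z>0$ by \eqref{better}, and it agrees with $\alpha$ on the others. So it is ample.

We have $K_{Y_m}+\alpha'_m\equiv f^*\beta'$, where $\beta'$ is nef of bounded degree. Every step of \eqref{mmp} is nonpositive for $K_Y+\alpha$, and hence for $K_Y+\alpha'$. Choose a general $\Theta\sim_\RR\alpha'$ with $(Y,\Theta)$ being $\frac12$-lc. Its image on $Y_m$ is again $\frac12$-lc, and Theorem \ref{birkar} applies.

\medskip
\noindent\textbf{Step 3.} \emph{Estimates on one boundary component.}

Fix $i$, and put $S=S_i$, $e=e(i)$ and $\tau=t_{e+1}$. Assume that $Y_e,\dots,Y_m$ and the steps between them are bounded. The Picard number of $S$ is bounded. So $S$ is obtained by a bounded number of blow-ups from $D_i$, and also from the minimal resolution of the image of $D_i$ in $Y_e$. Choose very ample divisors $M_1,M_2$ on $S$ of bounded self-intersection, such that $S\to D_i$ is bounded for $M_1$ and $S\to Y_e$ is bounded for $M_2$.

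In this step all divisors are restricted to $S$. The $\Delta_l$ with $l\le e$ are effective, $B_0$ is $1$-bounded, and $B_e$ is $2$-bounded. Put $Q=\alpha_e-\tau B_e$ and $W=\alpha-Q$. Then
\begin{equation}\label{identities}
\sum_{l\le e}t_l\Delta_l\equiv\tau B_e-W,\qquad\sum_{l\le e}(\tau-t_l)\Delta_l\equiv W-\tau B_0.
\end{equation}
In particular $W\cdot M_2\le C\tau$ and $W\cdot M_1\ge-C\tau$. We claim that
\begin{equation}\label{estimates}
\sum_{l\le e}t_l\,\Delta_l\cdot M_2\le C\tau,\qquad\sum_{l\le e}(\tau-t_l)\,\Delta_l\cdot M_1\le C\tau.
\end{equation}
By \eqref{identities}, we must show that $W\cdot M_2\ge-C\tau$ and $W\cdot M_1\le C\tau$.

\emph{Case (i): $e=m$.} Here $\tau=1$ and $W=\alpha'-f^*\beta'$, where $f^*\beta'$ is nef and $2$-bounded. So $W\cdot M_2\ge-C$, and the nef class $\alpha'$ is $2$-bounded. Consider the relation
\[
\alpha'+\sum_{j\in J}(b_j-C_1-1)f^*H_j=\sum c_aL_a.
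\]
Along a subsequence, each of the integral nef classes $f^*H_j$ and $L_a$ is tame or wild. If $\alpha'\cdot M_1$ were unbounded, then $\alpha'$ would be wild along a subsequence, contrary to Lemma \ref{two}. So $W\cdot M_1\le\alpha'\cdot M_1\le C$.

\emph{Case (ii): step $e+1$ contracts $D_i$ to a point.} Here $W=\alpha$ is nef. The bound $W\cdot M_2\le C\tau$ gives $c_a\le C\tau$ for all $a$, and both inequalities follow.

\emph{Case (iii): step $e+1$ contracts $D_i$ onto a curve.} Let $F$ be the class of a general fibre. It is a smooth rational curve with $F^2=0$ and $B_e\cdot F=1$, and it is $2$-bounded. We have $Q\equiv qF$ with $q\ge0$. The first identity in \eqref{identities} gives $\alpha\cdot F\le\tau$. Hence $\alpha=cF+\eta$, where $\eta$ is a combination of the $L_a$ with coefficients between $0$ and $\tau$. If $c\ne0$, then $F$ is proportional to some $L_a$, and it is $1$-bounded because $K_S\cdot F=-2$ bounds its divisibility.

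Now $W=\eta-(q-c)F$. From $W\cdot M_1\ge-C\tau$ we get $q-c\le C\tau$, and so $W\cdot M_2\ge-C\tau$. From $W\cdot M_2\le C\tau$ we get $q-c\ge-C\tau$. Either $c=0$ or $F$ is $1$-bounded, so $W\cdot M_1\le C\tau$. This proves \eqref{estimates}.

We may assume that each ratio $t_l/\tau$ converges. Let $p=p(i)\ge0$ be the largest index with $t_p/\tau\to0$. By \eqref{estimates},
\begin{equation}\label{split}
\Delta_l\text{ is $2$-bounded for }p<l\le e,\qquad\Delta_l\text{ is $1$-bounded for }l\le p.
\end{equation}

Assume in addition that $Y_p,\dots,Y_m$ and the steps between them are bounded. We claim that then
\begin{equation}\label{all}
\text{all $\Delta_l$ with $l\le e$, and all $L_a$, are $2$-bounded.}
\end{equation}
By \eqref{decomp} and Step 1, $\alpha_p$ is a positive combination $\sum x_jG_j$ of a bounded number of bounded prime divisors on $Y_p$. On $S$ this gives
\begin{equation}\label{relation}
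\sum x_jG_j\equiv\sum c_aL_a+\sum_{l\le p}t_l\Delta_l.
\end{equation}
All the classes in \eqref{relation} lie in $\frac1r\NS(S)$. Those on the left are $2$-bounded, and those on the right are $1$-bounded. All are pseudoeffective, except possibly the class of the image $G$ of $D_i$ in $Y_p$.

We check that this last class is tame. The class $B_p=B_0+\sum_{l\le p}\Delta_l$ is $1$-bounded. The effective divisor $(B_p-G)|_S$ has bounded $M_2$-degree, so it has a bounded number of components and bounded coefficients. Each component is exceptional over $D_i$, or is the transform of a boundary curve of $D_i$, or lies in some $\Delta_l$ with $l\le p$. Indeed, $Y\dashrightarrow Y_p$ is an isomorphism at the generic point of any curve of $D_i$ whose transform lies in none of these $\Delta_l$. So each component has bounded $M_1$-degree, and $G|_S$ is $1$-bounded.

Along a subsequence, then, every class in \eqref{relation} is tame or wild. Lemma \ref{two} gives \eqref{all}.

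\medskip
\noindent\textbf{Step 4.} \emph{The whole program is bounded.}

We use descending induction, starting from Step 2. Suppose that $Y_l,\dots,Y_m$ and the steps between them are bounded. If step $l$ contracts a divisor to a point, apply Lemma \ref{backward}. Otherwise let $\Sigma\subset Y_l$ be a flipped curve, or the image of the exceptional divisor $E$.

There is an $i$ with $e(i)\ge l$ such that some component of $\Delta_l|_{S_i}$ maps onto $\Sigma$. For a flip this holds because $B_l\cdot\Sigma<0$, so that $\Sigma\subset B_l$. For a divisorial contraction it holds because $B_{l-1}$ is positive and $E$ is negative on a general fibre of $E\to\Sigma$, so that the fibre meets a boundary component other than $E$.

If $l>p(i)$, then $\Delta_l|_{S_i}$ has bounded $M_2$-degree by \eqref{split}. If $l\le p(i)$, the induction hypothesis allows us to use \eqref{all}, with the same conclusion. The map $S_i\to Y_l$ is bounded for $M_2$, so $\Sigma$ is bounded. Lemma \ref{backward} completes the induction.

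We obtain a very ample divisor $P$ on $Y$ of bounded degree for which all the maps in \eqref{mmp} are bounded. By \eqref{decomp} with $l=0$, the class $\alpha$ is a nonnegative combination of prime divisors of bounded $P$-degree. On each $S_i$, the classes $P$ and $\sum L_a$ are $2$-bounded, the latter by \eqref{all}. So $P|_{D_i}$ has bounded degree with respect to the fixed ample class $\sum L_a$, and hence with respect to $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be an ample divisor on $Y$, and let $\Lambda'_i$ be the cone generated by $\Lambda_i$ and $A_i=A|_{D_i}$. Put $\Gamma=\Aut_{\Lambda'}(Y,D)$. Apply Theorem \ref{key} to $\Lambda'$, and let $\mathcal P$ be the set of very ample classes $P$ with $P^3\le C_0$ and $P|_{D_i}\cdot A_i\le C_0$ for all $i$.

The restrictions $P|_{D_i}$ take finitely many values. By Proposition \ref{finite}, $\mathcal P$ meets finitely many $\Aut(Y,D)$-orbits. If $\gamma\in\Aut(Y,D)$ takes $P\in\mathcal P$ to a fixed representative $P_0$, then it takes the generators of each $\Lambda'_i$ to integral nef classes of bounded $P_0$-degree. So these $\gamma$ lie in finitely many cosets of $\Gamma$, and $\mathcal P$ is a finite union of $\Gamma$-orbits.

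Choose representatives $P$ of these orbits. Let $\Pi_0$ be generated by the finitely many classes of prime divisors $G$ with $P^2\cdot G\le C_0$ for one of them. By Lemma \ref{polytope}, $\Pi=\Pi_0\cap\Nef_{\Lambda'}(Y)$ is rational polyhedral. By Theorem \ref{key}, $\Gamma\cdot\Pi$ contains every ample class in $\Nef_{\Lambda'}(Y)$. In particular it contains the relative interior $\mathcal C$ of this cone, and the span of $\mathcal C$ is rational.

Theorem \ref{looijenga} gives $\mathcal C_+=\Gamma\cdot\Pi\subset\Nef^e_{\Lambda'}(Y)$. Conversely, by Lemma \ref{polytope} each class in $\Nef^e_{\Lambda'}(Y)$ lies in a rational polyhedral subcone of $\Nef_{\Lambda'}(Y)$. So equality holds.

The group $\Gamma$ preserves $\Nef_\Lambda(Y)$, and therefore
\[
\Nef^e_\Lambda(Y)=\Gamma\cdot\bigl(\Pi\cap\Nef_\Lambda(Y)\bigr).
\]
This cone is generated by integral points, and it contains all the integral points of $\Nef_\Lambda(Y)$. This proves the first assertion. The second follows from Theorem \ref{looijenga}, applied to the relative interior of $\Nef^e_\Lambda(Y)$ and the group $\Aut_\Lambda(Y,D)\supset\Gamma$.
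\end{proof}

\section{EXAMPLES AND FINITENESS RESULTS}\label{examples}

Some condition on the boundary is necessary.

\begin{example}
Let $S$ be the blow-up of $\PP^2$ at three very general points on each side of a triangle, and let $D_S$ be the strict transform of the triangle. Then $S$ has infinitely many $(-1)$-curves, and $\Aut(S,D_S)$ acts on $N^1(S)$ through a finite group. So the conclusion of Corollary \ref{cor}(1) fails for $Y=S\times\PP^1$ with boundary $(D_S\times\PP^1)\cup(S\times\{0,\infty\})$.
\end{example}

The automorphism group is also necessary, even when the components of $D$ have polyhedral nef cones.

\begin{example}
Let $Z$ be a rational elliptic surface with a section, whose only reducible fibre is $2C_1+2C_2+E_1+\dots+E_4$, of type $I_1^*$. Its Mordell--Weil rank is $3$. Let $S\to Z$ be the double cover branched along $E_1+\dots+E_4$ and a smooth fibre, with involution $\iota$. The preimage $D_S$ of $C_1+C_2$ is an anticanonical cycle of length $2$, so $S$ is rational.

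Let $E$ be an elliptic curve, and let $Y$ be the blow-up of $(S\times E)/(\iota,-1)$ along its singular curves. Then $Y$ is a log Calabi--Yau threefold, with boundary induced by $D_S\times E$. Both boundary components are rational elliptic surfaces with two fibres of type $I_0^*$, so their nef cones are rational polyhedral.

On the other hand, $\Nef(Z)$ is a face of $\Nef(Y)$. The face $\Nef(Z)\cap\langle C_1,C_2\rangle^\perp$ consists of classes trivial on $D$. It contains big classes on $Z$, and is preserved by a finite index subgroup of the Mordell--Weil group. Hence neither cone in Corollary \ref{cor} is polyhedral.
\end{example}

\begin{corollary}
Let $(Y,D)$ be a log Calabi--Yau threefold.
\begin{enumerate}
\item Every nef line bundle on $Y$ has a positive power with a nonzero section.
\item For $\Lambda$ as in Theorem \ref{main}, the semiample classes in $\Nef_\Lambda(Y)$ define finitely many contractions of $Y$ up to $\Aut_\Lambda(Y,D)$.
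\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\Lambda_i$ be generated by the restriction of the line bundle, and apply Theorem \ref{main}. For (2), a contraction is determined by the face of $\Nef(Y)$ that contains the class in its relative interior. A polyhedral subcone meets the relative interiors of only finitely many faces.
\end{proof}

\begin{corollary}
Fix a Picard number, and fix boundary data for which every $\Nef(D_i)$ is rational polyhedral. The log Calabi--Yau threefolds with these invariants form finitely many deformation types.
\end{corollary}

\begin{proof}
Apply Theorem \ref{key} with $\Lambda_i=\Nef(D_i)$ to any ample class. It bounds $Y$, and hence also $D\in|-K_Y|$.
\end{proof}

\section{MOTIVATIONS}\label{motivations}

Looijenga's partial compactifications \cite{L03} are built from a cone and a group acting on it with a rational polyhedral fundamental domain. Morrison proposed his conjecture in order to apply this construction to K\"ahler moduli. For a log Calabi--Yau surface whose boundary contracts to a cusp, the relevant cone is the face of classes trivial on the boundary, and the resulting space is expected to describe smoothings of the dual cusp \cite[\S6]{Li22}. Corollary \ref{cor}(2) provides the required fundamental domain for every log Calabi--Yau threefold.

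\begin{remark}
In dimension two, automorphisms do not suffice for a very general pair, and \cite{Li22} uses either the split pair or the monodromy group. Proposition \ref{finite} explains why no such choice is needed in dimension three. The cup product polarizes $H^3$ of a rationally connected threefold. For a surface, the orthogonal complement of the boundary in $H^2$ can be indefinite, and the period point can have an infinite monodromy orbit.
\end{remark}

\begin{remark}
We have not proved Morrison's original conjecture for Calabi--Yau manifolds, since our argument needs $D\ne0$ to reach a Mori fibre space. Nor have we treated the movable cone, or pairs of dimension four and higher. Extending this proof to higher dimension would first require analogues of Theorem \ref{cz} and Lemma \ref{forward}.
\end{remark}

\end{document}
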